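\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\title{Relative widths of Sobolev classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\begin{document}
\maketitle

\section{Introduction}

We find the orders of the relative widths of the periodic Sobolev
classes $W^r_p$ in $L_q$ for $1<p<\infty$, $1\le q\le\infty$ and
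$r\in\N$. In two limiting cases the order is found up to a power of
the logarithm.

Let $\T=\R/\Z$, and let $\|\cdot\|_p$ be the norm of the real space
$L_p=L_p(\T)$. The class $W^r_p$ consists of the functions $f$ on
$\T$ such that $f^{(r-1)}$ is absolutely continuous and
$\|f^{(r)}\|_p\le1$. For subsets $W$, $W'$ of a normed space $X$,
the relative width is
$$
d_n(W,W',X)=\inf_{X_n}\ \sup_{f\in W}\ \inf_{g\in X_n\cap W'}\|f-g\|_X,
$$
where $X_n$ runs over the subspaces of $X$ of dimension at most
$n$. The choice $W'=X$ gives the Kolmogorov width $d_n(W,X)$. The
constants implied by $\lesssim$, $\gtrsim$, $\asymp$ depend only on
$p$, $q$, $r$.

The Kolmogorov widths of Sobolev classes are well understood; see
\cite{lgm,pinkus}. Their orders are obtained by reduction to the
finite-dimensional estimates of Kashin \cite{kashin} and Gluskin
\cite{gluskin}. Vasil'eva \cite{vas} carried out this reduction for
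general classes on sets with a tree-like structure, including
weighted classes on John domains. In these results the approximating
function is allowed to leave the class.

Konovalov \cite{kon84} asked in 1984 what happens if it must stay in
the class. He discovered that the rate then saturates:
$d_n(W^r_\infty,W^r_\infty,L_\infty)\asymp n^{-2}$ for all $r\ge2$
(see also Tikhomirov \cite{tikh}). Babenko \cite{bab} found the same
order for $p=q=1$. Later Konovalov determined the orders of
$d_n(W^r_p,W^r_p,L_q)$ for $p=1,\infty$ \cite{kon02a} and for $p=2$
\cite{kon02b}; for $p=2$ there is no saturation. Babenko and
Parfinovich \cite{bp} studied relative approximation by splines for
$q\le p\le2$. Approximation from an enlarged class $MW^r_p$ was
investigated by Subbotin and Telyakovskii \cite{st} and by Malykhin
\cite{mal16,mal22}, who completed the picture for $p=q=\infty$. For
constrained widths of Besov classes, see the recent paper of DeVore,
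Petrova, Siegel and Wojtaszczyk \cite{dpsw}. To our knowledge,
Konovalov's problem has remained open for $p\notin\{1,2,\infty\}$,
even when $q=p$.

We now state the results. Put
$$
s=p'=\frac{p}{p-1},\qquad \delta=r-\Bigl(\frac1p-\frac1q\Bigr)_+,\qquad
\sigma=\begin{cases}
s+1, & p>2,\\
2s-1, & p<2,\ s\notin 2\N,\\
+\infty, & s\in 2\N,
\end{cases}
$$
$$
\rho_n(\varepsilon)=d_n(W^r_p,(1+\varepsilon)W^r_p,L_q),\qquad
\rho_n=\rho_n(0).
$$

\begin{Trm}\label{t1}
Let $1<p<\infty$, $1\le q\le\infty$, $r\in\N$, $n\ge2$.
\begin{enumerate}
\item Let $p\le2$ or $q\le p$, and put $\theta=\min\{\delta,\sigma\}$.
If $\delta\ne\sigma$, then $\rho_n\asymp n^{-\theta}$.
\item Let $2<p<q$, and put
$$
\theta=\min\Bigl\{r,\ \ s+1,\ \ \delta+1-\frac2p,\ \
1+\frac{\delta s}{s+1},\ \ \frac{p\delta}{2}\Bigr\}.
$$
If $\delta\ne2/p$, then $\rho_n\asymp n^{-\theta}$.
\end{enumerate}
In the two excluded cases
$n^{-\theta}\lesssim\rho_n\lesssim n^{-\theta}(\log n)^{c}$ with
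$c=c(p)$.
\end{Trm}

In particular,
$$
d_n(W^r_p,W^r_p,L_p)\asymp n^{-\min\{r,\sigma\}},\qquad r\ne\sigma.
$$
Thus saturation is absent exactly for
$p=2,\frac43,\frac65,\frac87,\dots$, and the exponent is a
discontinuous function of $p$. For the remaining $p<2$ and
$\delta>s+1$, no sequence of spline spaces of fixed degree is optimal
in order (Remark \ref{rem}). In the range $2<p<q$ the Kolmogorov
widths have order $n^{-r}$, whereas each of the five exponents in
assertion 2 occurs. For example, if $p=\frac52$ and $q=\infty$, then
$\theta=\frac34,\frac95,\frac{21}8$ for $r=1,2,3$, and
$\theta=\frac83$ for $r\ge4$.

The next theorem shows how saturation disappears when the constraint
is relaxed.

\begin{Trm}\label{t2}
Let $1<p=q<\infty$ and $r>\sigma$. Then, uniformly in $n\in\N$ and
$0\le\varepsilon\le1$,
$$
\rho_n(\varepsilon)\asymp n^{-r}(\varepsilon+n^{-\sigma})^{1-r/\sigma}.
$$
\end{Trm}

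The equality $\delta=2/p$ in assertion 2 is possible only for $r=1$,
and the equality $\delta=\sigma$ in assertion 1 only for $p<2$. In
the latter case a logarithm can really appear.

\begin{Trm}\label{t3}
Let $1<p<2$, $q\ge p$, $\delta=\sigma$, $n\ge2$. Then
$\rho_n\gtrsim n^{-\sigma}\log n$. If $p>3/2$, then
$\rho_n\asymp n^{-\sigma}\log n$.
\end{Trm}

For example, $d_n(W^4_{5/3},W^4_{5/3},L_{5/3})\asymp n^{-4}\log n$.
In the other limiting cases we do not determine the logarithmic
factor.

By duality, the problem is to approximate the functions
$|h|^{s-1}\sgn h$, with $h$ smooth, in a metric that depends on $h$
and resembles that of $L_2$ with the weight $|h|^{2-s}$. Unless $s$
is even, these functions are singular at the simple zeros of $h$,
and this causes saturation. For $p<2$ the weight is largest near the
zeros, and we use locally periodic functions to move the error away
from them. For $2<p<q$ the Kashin--Gluskin subspaces are used to
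move the error away from the peaks of $h$.

\section{Notation}

For $a\in\R$ we write $a^*=|a|^{s-1}\sgn a$. Note that
$(s-1)p=s$ and $(s-1)(p-2)=2-s$. Let $\cH$ be the set of functions
$h$ on $\T$ with absolutely continuous $h^{(r-1)}$ such that
$$
\|h\|_s=1,\qquad \int_\T h^*=0,\qquad A(h):=\|h^{(r)}\|_{q'}<\infty,
$$
where $1/q+1/q'=1$. Each of the functions $h,\dots,h^{(r-1)}$ has a
zero, so $A(h)\ge1$.

The letter $V$ denotes a finite-dimensional subspace of $L_p$
consisting of functions with zero mean. Put
$$
N_V(h)=\max\Bigl\{\int_\T h\psi:\ \psi\in V,\ \|\psi\|_p\le1\Bigr\},
\qquad \Phi(a,z)=(|a|+|z|)^{p-2}z^2,
$$
$$
\cE_h(z)=\int_\T\Phi(h^*,z),\qquad
G_V(h)=\min_{\psi\in V}\cE_h(\psi-h^*);
$$
here $\Phi(0,0)=0$.

Fix an integer $K>2s$. Let $\cD_j$ be the family of closed dyadic
subintervals of $[0,1]$ of length $2^{-j}$. Let $S_j$ be the space
of functions that are polynomials of degree at most $rK$ inside each
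$I\in\cD_j$, let $\Pi_j$ be the orthogonal projection onto $S_j$,
and let $Z_j=S_{j+1}\ominus S_j$. Functions in $Z_j$ have zero mean.
The space $Z_j$ is invariant under the shift by $2^{-j}$ and under
multiplication by the indicator of any $I\in\cD_j$.

We write $\osc_Ig=\sup_Ig-\inf_Ig$ and
$\Var_\tau g=\sup(\sum_T(\osc_Tg)^\tau)^{1/\tau}$, where the
supremum is over families of non-overlapping arcs $T\subset\T$. The
Frobenius norm of a matrix is denoted by $\|\cdot\|_F$.

\section{Preliminaries}

We need two known estimates of Kolmogorov widths.

\begin{trma}[see \cite{lgm,pinkus}]\label{ta}
For $1\le p,q\le\infty$ and $r,n\in\N$ we have
$d_n(W^r_p,L_q)\gtrsim n^{-r}$.
\end{trma}

\begin{trma}[\cite{kashin,gluskin}]\label{tb}
Let $2<p<\infty$, $n,N\in\N$, and let $B_2^N$ be the Euclidean unit
ball in $\R^N$. Then $d_n(B_2^N,l_p^N)\lesssim N^{1/p}n^{-1/2}$.
\end{trma}

The next three lemmas rest on standard arguments: the trace bound
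for the rank, the duality theorem for approximation by convex sets,
and Young's inequality.

\begin{Lem}\label{rank}
Let $T$, $B$ be real $P\times P$ matrices, and let $E=B-T$. Suppose
that $T$ has unit diagonal, $\|T\|_F^2\le C_0P$, the rank of $B$ is
at most $n$, and $P\ge16C_0n$. Then $\|E\|_F^2\ge P/4$. If, in
addition, all diagonal entries of $E$ are at most $1/2$ in modulus,
then $\|E\|_F^2\ge P^2/(16n)$.
\end{Lem}
\begin{proof}
We have $P+\tr E=\tr B\le\sqrt n\,\|B\|_F\le P/4+\sqrt n\,\|E\|_F$.
For the first claim use $|\tr E|\le\sqrt P\,\|E\|_F$ and
$n\le P/16$. For the second use $|\tr E|\le P/2$.
\end{proof}

\begin{Lem}\label{dual}
Put
$\Delta_\varepsilon(V)=\sup_{h\in\cH}(1-(1+\varepsilon)N_V(h))_+/A(h)$.
Then
$$
\inf_{\dim V\le n}\Delta_\varepsilon(V)\le\rho_n(\varepsilon)\le
\inf_{\dim V\le n-1}\Delta_\varepsilon(V).
$$
\end{Lem}
\begin{proof}
The space $X_V=\{g:g^{(r)}\in V\}$ has dimension $\dim V+1$. Put
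$C_V=X_V\cap(1+\varepsilon)W^r_p$. Every set
$X_n\cap(1+\varepsilon)W^r_p$ lies in some $C_V$ with $\dim V\le n$.
So it suffices to show that the deviation of $W^r_p$ from $C_V$
equals $\Delta_\varepsilon(V)$.

The set $C_V$ is closed, convex and finite-dimensional. By the
separation theorem (in the weak$^*$ topology if $q=\infty$), the
deviation equals
$$
\sup_{\|\varphi\|_{q'}\le1}\Bigl(\sup_{f\in W^r_p}\int f\varphi-
\sup_{g\in C_V}\int g\varphi\Bigr),
$$
where only $\varphi$ with zero mean are taken, since $C_V$ contains
the constants. Write $\varphi=(-1)^rh^{(r)}$ and choose the additive
constant in $h$ so that $\int h^*=0$. After integration by parts the
first inner supremum equals $\|h\|_s$; it is attained when $f^{(r)}$
is proportional to $h^*$. The second equals
$(1+\varepsilon)N_V(h)$. It remains to normalize $h$.
\end{proof}

\begin{Lem}\label{young}
Let $h\in\cH$ and $\bar p=\max\{2,p\}$. Then
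$G_V(h)\asymp1-N_V(h)$, and the functional $\cE_h^{1/\bar p}$ is
subadditive.
\end{Lem}
\begin{proof}
For real $a$, $z$,
$$
\tfrac1p|a+z|^p-\tfrac1p|a|^p-z|a|^{p-1}\sgn a\asymp\Phi(a,z).
$$
Indeed, this is clear for $a=0$, and otherwise we may take $a=1$.
Both sides are then continuous, positive for $z\ne0$, of order $z^2$
near zero and of order $|z|^p$ near infinity. Substituting $a=h^*$,
$z=\psi-h^*$ and integrating, we get
$$
\cE_h(\psi-h^*)\asymp\frac1s+\frac1p\|\psi\|_p^p-\int h\psi .
$$
The minimum of the right-hand side over $V$ is $(1-N_V(h)^s)/s$.

For $z>0$ the function $\Phi(a,z)$ increases and
$\Phi(a,z)z^{-\bar p}$ does not increase. Hence
$\Phi(a,\cdot)^{1/\bar p}$ is subadditive, and Minkowski's
inequality gives the second claim.
\end{proof}

In particular, $G_V(h)\lesssim1$ and
\begin{equation}\label{red}
\Delta_0(V)\asymp\sup_{h\in\cH}G_V(h)/A(h).
\end{equation}

\section{The dyadic expansion of the function $h^*$}

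In this section $q\ge p$, so that $q'\le s$ and
$\delta=r+1/s-1/q'$. We fix $h\in\cH$ and put
$$
A=A(h),\qquad m=A^{1/\delta}\ge1,\qquad u=\frac{\delta s}{s+1},\qquad
z_j=(\Pi_{j+1}-\Pi_j)h^*.
$$
If $r\ge2$, then $\delta\ge1+1/s$ and $u\ge1$.

For a dyadic interval $I$ let $e_I$ be the error of best uniform
approximation of $h$ on $I$ by polynomials of degree less than $r$.
Put
$$
M_I=\max_I|h|,\qquad \mu_I=\Bigl(\frac1{|I|}\int_I|h|^s\Bigr)^{1/s},\qquad
\xi_I=\frac{e_I}{M_I},\qquad \eta_I=\Bigl(\frac{\osc_Ih}{M_I}\Bigr)^K .
$$
If $s\in2\N$, we set $\eta_I=0$ instead. If $M_I=0$, we set
$\xi_I=\eta_I=0$. Note that $\xi_I+\eta_I\lesssim1$,
$\mu_I\le M_I$ and $\sum_{I\in\cD_j}|I|\mu_I^s=1$.

\begin{Lem}\label{local}
For $I\in\cD_j$,
$$
\|z_j\|_{L_\infty(I)}\lesssim\mu_I^{s-1}(\xi_I+\eta_I),\qquad
\int_I\Phi(h^*,z_j)\lesssim|I|\,\mu_I^s(\xi_I+\eta_I).
$$
\end{Lem}
\begin{proof}
For every polynomial $Q$ of degree at most $rK$ we have
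$\|z_j\|_{L_\infty(I)}\lesssim|I|^{-1}\int_I|h^*-Q|$. The choice
$Q=0$ gives the bound $\mu_I^{s-1}$. So we may assume that $M_I>0$
and that $\xi_I+\eta_I$ is less than a small constant. Let $P$ be
the polynomial that attains $e_I$. Equivalence of norms on
polynomials gives $\mu_I\asymp M_I$.

If $s$ is even, take $Q=P^{s-1}$; then
$|h^*-Q|\lesssim M_I^{s-1}\xi_I$. Otherwise, up to a change of sign,
$M_I/2\le h\le M_I$ on $I$. Let $F$ be the Taylor polynomial of
degree $K-1$ of $y^{s-1}$ at $y=M_I$, and take $Q=F(P)$. Then
$|h^*-F(h)|\lesssim M_I^{s-1}\eta_I$ and
$|F(h)-F(P)|\lesssim M_I^{s-1}\xi_I$. This proves the first
inequality. The second follows from it, because on $I$
$$
\Phi(h^*,z_j)\le(|h^*|+|z_j|)^{p-1}|z_j|\lesssim(|h|+\mu_I)|z_j|.\qedhere
$$
\end{proof}

We control the numbers $\eta_I$ by the $\tau$-variation of $h'$.
This idea comes from the theory of superposition operators; see
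\cite{bls}.

\begin{Lem}\label{mono}
Let $r\ge2$, $1\le\tau<K-1$. If $h$ is monotone on an arc $T$ and
$|h'|\le\lambda$ there, then
\begin{equation}\label{mon1}
\sum_{I\in\cD_j,\ I\subset T}M_I^\tau\eta_I\lesssim(\lambda2^{-j})^\tau .
\end{equation}
Moreover,
\begin{equation}\label{mon2}
\sum_{I\in\cD_j}M_I^\tau\eta_I\lesssim(2^{-j}\Var_\tau h')^\tau .
\end{equation}
The constants here may also depend on $\tau$.
\end{Lem}
\begin{proof}
Fix $a\in\Z$ and consider the intervals $I\subset T$ with
$2^{a-1}<M_I\le2^a$. Their images under $h$ do not overlap and lie in
$[-2^a,2^a]$. Hence the sum of $\osc_Ih$ over them is at most
$2^{a+1}$. Also $\osc_Ih\le\lambda2^{-j}$. So they contribute
$O(2^{a\tau}\min\{1,\lambda2^{-j-a}\}^{K-1})$. Summing over $a$, we
get \eqref{mon1}.

If $h'$ has a zero in $I$, then
$M_I^\tau\eta_I\lesssim(\osc_Ih)^\tau\le(2^{-j}\osc_Ih')^\tau$.
Every other $I$ lies in a component $T$ of the set $\{h'\ne0\}$,
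where \eqref{mon1} applies with $\lambda=\osc_Th'$. This gives
\eqref{mon2}.
\end{proof}

The next lemma is proved by the covering argument used for the
Gagliardo--Nirenberg inequalities \cite{nir}.

\begin{Lem}\label{gn}
Let $r\ge2$, $\tau\ge1$ and
$\frac u\tau\le\frac{u-1}s+\frac1{q'}$. Then
$\Var_\tau h'\lesssim A^{1/u}$. If $r\ge3$, then also
$\|h''\|_s\lesssim m^2$.
\end{Lem}
\begin{proof}
For an interval $Q\subset\R$ put $a_Q=(\int_Q(|h|^s+1))^{1/s}$ and
$b_Q=\|h^{(r)}\|_{L_{q'}(Q)}$. The ratio $|Q|^\delta b_Q/a_Q$ depends
continuously on $Q$. It is at least $1/2$ if $|Q|=1$, and at most
$A|Q|^{\delta-1/s}$ if $|Q|\le1$. So $[0,2]$ can be covered by
finitely many consecutive intervals $Q\subset[0,3]$ for which this
ratio equals $1/2$. We have $\sum a_Q^s\lesssim1$ and
$\sum b_Q^{q'}\lesssim A^{q'}$.

By the Sobolev embedding on $Q$ and scaling,
$$
c_Q:=\|h'\|_{L_\infty(Q)}+\|h''\|_{L_1(Q)}\lesssim
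|Q|^{-1-1/s}(a_Q+|Q|^\delta b_Q)\asymp a_Q^{1-1/u}b_Q^{1/u}.
$$
Lift a family of non-overlapping arcs $T$ to $[0,2]$. The arcs
contained in a given $Q$ contribute at most $c_Q^\tau$ to
$\sum(\osc_Th')^\tau$. Any other arc satisfies $\osc_Th'\le2c_Q$ for
some $Q$ that overlaps it, and each $Q$ overlaps at most two such
arcs. Hence
$\Var_\tau h'\lesssim(\sum c_Q^\tau)^{1/\tau}\lesssim A^{1/u}$ by
H\"older's inequality.

For $r\ge3$ we get in the same way
$\|h''\|_{L_s(Q)}\lesssim|Q|^{-2}a_Q\asymp
a_Q^{1-2/\delta}b_Q^{2/\delta}$. Sum the $s$th powers, using
H\"older's inequality and $q'\le s$.
\end{proof}

\begin{Lem}\label{sums}
Let $1+s/q\le t\le s$. Then
\begin{align}
\sum_{I\in\cD_j}|I|\mu_I^t\xi_I&\lesssim A\,2^{-j(\delta+1-t/s)},\label{s1}\\
\sum_{I\in\cD_j}|I|\mu_I^t\eta_I&\lesssim A\,2^{-j(\delta+1-t/s)}
&&\text{if }t\ge u,\label{s2}\\
\sum_{I\in\cD_j}|I|\mu_I^s\eta_I&\lesssim(m2^{-j})^{s+1}
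&&\text{if }r\ge2.\label{s3}
\end{align}
\end{Lem}
\begin{proof}
Since $e_I\lesssim|I|^{r-1/q'}\|h^{(r)}\|_{L_{q'}(I)}$, we have
$$
|I|\mu_I^t\xi_I\le|I|\mu_I^{t-1}e_I\lesssim
|I|^{\delta+1-t/s}\|h\|_{L_s(I)}^{t-1}\|h^{(r)}\|_{L_{q'}(I)}.
$$
As $(t-1)/s+1/q'\ge1$, H\"older's inequality gives \eqref{s1}.

If $r=1$, then $\eta_I\lesssim\xi_I$, and \eqref{s2} follows. Let
$r\ge2$, and define $\tau$ by $u/\tau=1-(t-u)/s$. Then
$u\le\tau\le s$, and the condition of Lemma \ref{gn} is equivalent to
$t\ge1+s/q$. By H\"older's inequality, \eqref{mon2} and Lemma
\ref{gn},
$$
\sum|I|\mu_I^{t-u}M_I^u\eta_I\lesssim
\Bigl(\sum|I|M_I^\tau\eta_I\Bigr)^{u/\tau}\lesssim A\,2^{-j(u+u/\tau)}.
$$
This gives \eqref{s2}, because $u+u/\tau=\delta+1-t/s$. Finally,
\eqref{mon2} and Lemma \ref{gn} with $\tau=s$ give \eqref{s3},
because $A^{s/u}=m^{s+1}$.
\end{proof}

\section{Upper estimates of the widths}

\begin{proof}[\bf Proof of the upper estimates in Theorems \ref{t1}--\ref{t3}]
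The case $q<p$ follows from the case $q=p$. So let $q\ge p$, and keep
the notation of Section 4. By Lemma \ref{dual} and the monotonicity
of the widths, it is enough to construct a suitable space $V$ of
dimension $O(n)$ for each $n=2^\nu$, $\nu\in\N$.

We use the multilevel discretization scheme familiar from the
estimates of Kolmogorov widths (cf.\ \cite{vas}). Take
$$
V=\Bigl\{\psi\in S_\nu:\int\psi=0\Bigr\}+\sum_{j\ge\nu}V_j,\qquad
V_j\subset Z_j,\qquad\sum_j\dim V_j\lesssim n,
$$
where the $V_j$ do not depend on $h$. The series
$h^*=\Pi_\nu h^*+\sum_{j\ge\nu}z_j$ converges uniformly, and
$\Pi_\nu h^*$ has zero mean. By Lemma \ref{young}, for any
$v_j\in V_j$,
\begin{equation}\label{levels}
G_V(h)^{1/\bar p}\le\sum_{j\ge\nu}\cE_h(z_j-v_j)^{1/\bar p}.
\end{equation}

{\bf Step 1.} Apply Lemmas \ref{local} and \ref{sums} with $t=s$.
The condition $u\le s$ means that $\delta\le s+1$, so
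\begin{equation}\label{plain}
\cE_h(z_j)\lesssim\begin{cases}
A2^{-j\delta},& s\in2\N\ \text{ or }\ \delta\le s+1,\\
(m2^{-j})^\delta+(m2^{-j})^{s+1},&\text{otherwise.}
\end{cases}
\end{equation}
Take all $V_j=\{0\}$. By \eqref{red} and \eqref{levels},
$\rho_n\lesssim n^{-\delta}$ for even $s$, and
$\rho_n\lesssim n^{-\min\{\delta,s+1\}}$ for every $s$. This is the
estimate of Theorem \ref{t1}, except in the cases treated in Steps 2
and 3.

{\bf Step 2.} Let $p<2$, $s\notin2\N$, $\delta>s+1$. Then $s>2$,
$r>3$ and $\sigma=2s-1$.

Let $w_0,\dots,w_\nu\in\{1,2,4,\dots\}$ satisfy
$\sum w_i^{-1}\lesssim1$; they will be chosen below. For
$0\le i\le\nu\le j$ put $k_{ij}=4^{j-\nu}w_i$. If
$k_{ij}\le2^{j-i-2}$, let $V_{ij}$ consist of the functions in $Z_j$
whose restriction to each $R\in\cD_i$ has period $|R|/k_{ij}$.
Otherwise let $V_{ij}=\{0\}$. Put $V_j=\sum_iV_{ij}$. Since
$\dim V_{ij}\lesssim2^j/k_{ij}=2^{2\nu-j}/w_i$, the total dimension
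is $O(n)$.

{\bf Step 2.1.} For a dyadic interval $R$ put
$\lambda_R=\max_R|h'|$. We call $R$ {\it regular} if
$\osc_Rh'\le\lambda_R/2$. On such an interval $h$ is monotone. If
$x_R$ is a point of minimum of $|h|$ on $R$, then
\begin{equation}\label{grow}
|h(x)|\ge\lambda_R|x-x_R|/2,\qquad x\in R.
\end{equation}
For $0\le i\le\nu$ let $\cR_i$ be the family of maximal regular
intervals that belong to $\cD_i$. Let $\cR'$ consist of the intervals
of $\cD_\nu$ that lie in no regular interval. Together these
families form a partition of $[0,1]$. We claim that
\begin{equation}\label{stop}
\sum_{R\in\cR_i}\lambda_R^s|R|^{s+1}\lesssim\min\{1,(m2^{-i})^{2s}\},
\qquad
\sum_{R\in\cR'}\lambda_R^s|R|^{s+1}\lesssim(m/n)^{2s}.
\end{equation}
The bound by a constant follows from \eqref{grow} and $\|h\|_s=1$;
it suffices when $i=0$. If $R$ is not regular, then
$\lambda_R\le2\|h''\|_{L_1(R)}$, whence
$\lambda_R^s|R|^{s+1}\lesssim|R|^{2s}\|h''\|_{L_s(R)}^s$. Apply this
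to the parents of the intervals of $\cR_i$ and to the intervals of
$\cR'$, and use Lemma \ref{gn}. This proves \eqref{stop}.

{\bf Step 2.2.} Write $z_j=z_j'+z_j''$, where $z_j'$ is the part of
$z_j$ on the intervals $I\in\cD_j$ with $\xi_I\ge\eta_I$. By Lemma
\ref{local} and \eqref{s1}, $\cE_h(z_j')\lesssim(m2^{-j})^\delta$.
For $z_j''$ the bounds of Lemma \ref{local} hold with $\eta_I$ in
place of $\xi_I+\eta_I$. Therefore, for $R\in\cR'$,
\begin{equation}\label{irr}
\int_R\Phi(h^*,z_j'')\lesssim\sum_{I\in\cD_j,\ I\subset R}|I|(\osc_Ih)^s
\le2^{(\nu-j)s}\lambda_R^s|R|^{s+1}.
\end{equation}

Now let $R\in\cR_i$ and $k=k_{ij}$. Put
$\Psi(k)=\sum_{l=1}^k(k/l)^{s-2}$, so that
$k^{s-2}\le\Psi(k)\le k^{s-1}$. We show that some $v_R\in V_{ij}$
supported in $R$ satisfies
\begin{equation}\label{alias}
\int_R\Phi(h^*,z_j''-v_R)\lesssim
\Psi(k)\,2^{(i-j)\sigma}\lambda_R^s|R|^{s+1}.
\end{equation}
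We may assume that $\lambda_R>0$. If $k>2^{j-i-2}$, take $v_R=0$. By
\eqref{mon1} with $\tau=s$, the integral is
$O(2^{(i-j)(s+1)}\lambda_R^s|R|^{s+1})$. Since
$2^{(j-i)(s-2)}\lesssim\Psi(k)$, we get \eqref{alias}.

Let $k\le2^{j-i-2}$. There is an interval $U\subset R$ of length
$|R|/k$ that is a union of intervals of $\cD_j$ and contains all
$x\in R$ with $|x-x_R|\le|U|/4$. Let $v_R$ be the periodic extension
of $z_j''|_U$ to $R$. Then $z_j''-v_R$ vanishes on $U$. The rest of
$R$ is covered by the sets $U_l=R\cap(U+l|U|)$, $1\le|l|\le k$. By
\eqref{grow}, $|h|\gtrsim\lambda_R|l||U|$ a.e.\ on $U_l$. By
\eqref{mon1} with $\tau=2s-2$,
$$
\int_{U_l}|z_j''-v_R|^2\le4\int_R|z_j''|^2\lesssim
2^{-j}(\lambda_R2^{-j})^{2s-2}.
$$
As $p<2$, we have $\Phi(h^*,z)\le|h|^{2-s}z^2$. So the integral in
\eqref{alias} is at most a constant times
$$
\sum_{l=1}^k\Bigl(\frac{\lambda_Rl|R|}{k}\Bigr)^{2-s}
\lambda_R^{2s-2}2^{-j\sigma}=\Psi(k)\,2^{(i-j)\sigma}\lambda_R^s|R|^{s+1}.
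$$

{\bf Step 2.3.} Let $v_j$ be the sum of the functions $v_R$. Note
that
$$
\Psi(k_{ij})2^{(i-j)\sigma}\le2^{\nu-j}w_i^{s-1}(2^i/n)^\sigma .
$$
Combining \eqref{levels} and \eqref{stop}--\eqref{alias}, we obtain
\begin{equation}\label{total}
G_V(h)\lesssim\Bigl(\frac mn\Bigr)^\delta+\Bigl(\frac mn\Bigr)^{2s}+
\sum_{i=0}^\nu w_i^{s-1}\Bigl(\frac{2^i}n\Bigr)^\sigma
\min\{1,(m2^{-i})^{2s}\}.
\end{equation}
If $m>n$, we simply use $G_V(h)/A\lesssim n^{-\delta}$. Let $m\le n$.
Given $m_*\in[1,n]$ and $\alpha=\alpha(p,q,r)\in(0,1)$, choose
$w_i\asymp\max\{2^i/m_*,\,m_*/2^i\}^{\alpha/(s-1)}$. Since
$\sigma>\alpha$ and $2s-\sigma=1>\alpha$, \eqref{total} gives
\begin{equation}\label{main}
G_V(h)\lesssim\Bigl(\frac mn\Bigr)^\delta+\Bigl(\frac mn\Bigr)^\sigma
\max\Bigl\{\frac m{m_*},\frac{m_*}m\Bigr\}^\alpha,\qquad m\le n.
\end{equation}
If $\delta\ne\sigma$, take $\alpha<|\delta-\sigma|$, with $m_*=1$ for
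$\delta>\sigma$ and $m_*=n$ for $\delta<\sigma$. As $A=m^\delta$, we
get $G_V(h)/A\lesssim n^{-\min\{\delta,\sigma\}}$.

If $\delta=\sigma$, take $w_i\asymp\nu$ in \eqref{total}. This gives
$\rho_n\lesssim n^{-\sigma}(\log n)^{s-1}$. If also $p>3/2$, then
$s<3$ and $\Psi(k)\lesssim k$. So $w_i^{s-1}$ can be replaced by
$w_i$ in \eqref{total}, which gives the upper estimate in Theorem
\ref{t3}.

{\bf Step 3.} Let $2<p<q$ and $\delta<s+1$, so that $u<s<2$. Put
$$
t=\max\Bigl\{2s-2,\ 1+\frac sq,\ u\Bigr\}\le s,\qquad
\gamma=\frac{s-t}{2-s}\in[0,1],
$$
$$
\theta_0=\delta+1-\frac ts=\min\Bigl\{\delta+1-\frac2p,\ r,\ 1+u\Bigr\}.
$$
Then $\theta=\min\{\theta_0,p\delta/2\}$. For $j>p\nu/2$ take
$V_j=\{0\}$. By \eqref{plain}, these levels contribute
$O(An^{-p\delta/2})$ to $G_V(h)$.

Let $\nu\le j\le p\nu/2$, $n_j\in\N$, $\kappa_j=2^j/n_j$. Expand
functions of $Z_j$ in a fixed basis, rescaled to each $I\in\cD_j$,
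and apply Theorem \ref{tb}. We get a space $V_j\subset Z_j$ with
$\dim V_j\le n_j$ such that
$$
\min_{v\in V_j}\|z-v\|_p^2\lesssim\kappa_j\|z\|_2^2,\qquad z\in Z_j.
$$
Let $z$ be the part of $z_j$ on the intervals with
$\mu_I^{2-s}>\kappa_j$, and let $v_j$ attain this minimum. By Lemma
\ref{local}, $\|z-v_j\|_p\le\|z\|_p\lesssim1$. H\"older's inequality
yields
$$
\cE_h(z-v_j)\le(1+\|z-v_j\|_p)^{p-2}\|z-v_j\|_p^2\lesssim\kappa_j\|z\|_2^2 .
$$
Estimate $\|z\|_2$ and $\cE_h(z_j-z)$ by Lemma \ref{local}. Since
$\min\{\mu^s,\kappa\mu^{2s-2}\}\le\kappa^\gamma\mu^t$, Lemma
\ref{sums} gives
$$
\cE_h(z_j-v_j)\lesssim\sum_{I\in\cD_j}|I|
\min\{\mu_I^s,\kappa_j\mu_I^{2s-2}\}(\xi_I+\eta_I)
\lesssim A\kappa_j^\gamma2^{-j\theta_0}.
$$
We now choose $n_j$ and apply \eqref{levels}. Below $\alpha>0$ is a
small constant.

{\it Case 1:} $\delta>2/p$. Here $\theta_0\ge1$. If $\gamma=1$, then
$t=2s-2$ and $\theta_0=\delta+1-2/p>1$. Thus $\theta_0>\gamma$. With
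$n_j=\lceil n2^{-\alpha(j-\nu)}\rceil$ the bounds decrease
geometrically, and these levels contribute $O(An^{-\theta_0})$.

{\it Case 2:} $\delta<2/p$. Here $\theta_0=\delta+1-2/p$ and
$\gamma=1$, so the bound equals $An_j^{-1}2^{j(2/p-\delta)}$. With
$n_j=\lceil n2^{-\alpha(p\nu/2-j)}\rceil$ the contribution is
$O(An^{-p\delta/2})$.

{\it Case 3:} $\delta=2/p$. Here $\theta=\theta_0=\gamma=1$. With
$n_j=\lceil n/\nu\rceil$ the contribution is $O(An^{-1}\nu^{p+1})$.

{\bf Step 4.} Let $q=p$ and $r>\sigma$. If
$\varepsilon\le n^{-\sigma}$, the estimate of Theorem \ref{t2}
follows from Theorem \ref{t1}. Otherwise put
$m_*=n\varepsilon^{1/\sigma}$ and take
$0<\alpha<\min\{1,r-\sigma\}$. There is a space $V$ satisfying
\eqref{main}: for $p<2$ by Step 2, and for $p>2$ by Step 1. By Lemma
\ref{young},
$$
1-(1+\varepsilon)N_V(h)\le CG_V(h)-\varepsilon .
$$
For $m\le m_*$ we have
$G_V(h)\lesssim\varepsilon(m/m_*)^{\sigma-\alpha}$, so this quantity
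can be positive only if $m\gtrsim m_*$. If $m_*\lesssim m\le n$, then
$$
G_V(h)/A\lesssim\varepsilon(m/m_*)^{\sigma+\alpha}m^{-r}
\lesssim\varepsilon m_*^{-r}=n^{-r}\varepsilon^{1-r/\sigma}.
$$
If $m>n$, then $G_V(h)/A\lesssim n^{-r}$. It remains to apply Lemma
\ref{dual}.
\end{proof}

\section{Lower estimates of the widths}

\begin{proof}[\bf Proof of the lower estimates in Theorems \ref{t1}--\ref{t3}]
By Theorem \ref{ta}, $\rho_n(\varepsilon)\gtrsim n^{-r}$. For the
other bounds we fix $V$ with $\dim V\le n$ and estimate
$\Delta_\varepsilon(V)$ from below.

Let $\zeta\in C^\infty(\R)$ be odd and supported in
$[-\frac12,\frac12]$, with $\int|\zeta|^s=1$ and $\zeta(y)=c_0y$,
$c_0>0$, for $|y|\le\frac14$. We also require that
$\zeta^*\in C^K(\R\setminus\{0\})$. The product of $c_0y$ and a high
power of a nonnegative even cut-off function has these properties.
Given $m,D\in\N$, define functions on $[0,1]$ by
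$$
h_{\alpha,i}(x)=(4m)^{1/s}\zeta\Bigl(4mx-\alpha-\frac i{4D}\Bigr),
\qquad 1\le\alpha\le m,\quad1\le i\le D.
$$
They belong to $\cH$ and are supported in $(0,\frac12)$. For fixed
$i$ their supports do not overlap. Also
$A(h_{\alpha,i})\lesssim m^{r-1/p+1/q}$.

{\bf Step 1.} Let $p\le2$ and $q\ge p$. Take $D=1$, $m=5n$. Suppose
that for each $\alpha$ there is $\psi_\alpha\in V$ with
$\|\psi_\alpha\|_p\le1$ and $\int\psi_\alpha h_{\alpha,1}\ge1/2$. The
matrix $B=(\int\psi_\alpha h_{\beta,1})$ has rank at most $n$. Its
rows have norm at most $1$ in $l_p$, and hence in $l_2$. So
$m/2\le\tr B\le\sqrt{nm}$, a contradiction. Thus
$N_V(h_{\alpha,1})<1/2$ for some $\alpha$, and
$\rho_n\gtrsim n^{-\delta}$.

{\bf Step 2.} From now on $s\notin2\N$. Then the function $y^*$ is
not a polynomial on the set $Y=\{\frac14\le|y|\le\frac12\}$. So there
is a bounded function $\chi$ on $Y$, orthogonal to the polynomials of
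degree less than $K$, with $\int_Yy^*\chi(y)\,dy=1$. For $N\in\N$ and
$k\in\Z$ put
$$
Y_k=\frac{k+Y}N,\qquad
\ell_k(z)=\int_Yz\Bigl(\frac{k+y}N\Bigr)\chi(y)\,dy.
$$
If $p>2$ and $|h^*|\ge a$ on $Y_k$, then H\"older's inequality gives
\begin{equation}\label{j1}
a^{p-2}\ell_k(z)^2+|\ell_k(z)|^p\lesssim N\int_{Y_k}\Phi(h^*,z).
\end{equation}
If $p<2$, $a>0$ and $|h^*|\le a$ on $Y_k$, then
\begin{equation}\label{j2}
\min\{a^{p-2}\ell_k(z)^2,\ a^p\}\lesssim N\int_{Y_k}\Phi(h^*,z).
\end{equation}
Indeed, in this case $\Phi(h^*,z)\ge\Phi(a,z)\gtrsim a^pF(z/a)$,
where $F(w)=\sqrt{1+w^2}-1\asymp\min\{w^2,|w|\}$ is convex, and
Jensen's inequality applies.

Let $N=16mD$. For $1\le\beta\le m$ and $1\le k\le D$ write
$\ell_{\beta,k}=\ell_{4D\beta+k}$, $Y_{\beta,k}=Y_{4D\beta+k}$. These
sets do not overlap. At the point $(4D\beta+k+y)/N$, $y\in Y$, the
function $h_{\alpha,i}$ vanishes if $\beta\ne\alpha$, and equals
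$b(k-i+y)$ if $\beta=\alpha$, where
$$
b=\frac{c_0(4m)^{1/s}}{4D},\qquad b^{2s-2}\asymp m^{2/p}D^{2-2s}.
$$
Consider the $mD\times mD$ matrix
$T=(b^{1-s}\ell_{\beta,k}(h_{\alpha,i}^*))$, with rows indexed by
$(\alpha,i)$. It has unit diagonal, and its entries vanish for
$\beta\ne\alpha$. By the choice of $\chi$, the other entries are
$O((1+|k-i|)^{s-1-K})$. Hence $\|T\|_F^2\le C_0mD$.

For any $\psi_{\alpha,i}\in V$ the matrix
$(b^{1-s}\ell_{\beta,k}(\psi_{\alpha,i}))$ has rank at most $n$. In
Steps 3 and 4 we assume that $mD\ge16C_0n$. Then Lemma \ref{rank}
applies to
$$
E=\bigl(b^{1-s}\ell_{\beta,k}(\psi_{\alpha,i}-h_{\alpha,i}^*)\bigr).
$$

{\bf Step 3.} We show that there is $h\in\cH$ with
\begin{equation}\label{sat}
G_V(h)\gtrsim D^{-\sigma},\qquad\|h^{(r)}\|_s\lesssim m^r,
\end{equation}
and with $\|h^{(r)}\|_\infty\lesssim1$ if $m=1$.

{\it Case 1:} $p<2$. Let $\psi_{\alpha,i}$ attain
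$G_V(h_{\alpha,i})$. By Lemma \ref{rank}, some row $(\alpha,i)$ of
$E$ has Euclidean norm at least $1/2$. Sum \eqref{j2} over this row,
with $a\asymp m^{1/p}$. We obtain
$$
NG_V(h_{\alpha,i})\gtrsim\min\{m^{1-2/p}b^{2s-2},\,m\}\asymp mD^{2-2s}.
$$
Hence $G_V(h_{\alpha,i})\gtrsim D^{1-2s}$.

{\it Case 2:} $p>2$. For $\omega\in\{\pm1\}^m$ put
$f_{\omega,i}=m^{-1/s}\sum_\alpha\omega_\alpha h_{\alpha,i}\in\cH$.
Then $f_{\omega,i}^*=m^{-1/p}\sum_\alpha\omega_\alpha h_{\alpha,i}^*$,
and $|f_{\omega,i}|\gtrsim1/D$ on every $Y_{\beta,k}$. Let
$\varphi_{\omega,i}\in V$ attain $G_V(f_{\omega,i})$, and let $G$ be
the largest of the numbers $G_V(f_{\omega,i})$. Put
$\psi_{\alpha,i}=m^{1/p}\,\mathsf E\,\omega_\alpha\varphi_{\omega,i}$,
where $\mathsf E$ is the average over $\omega$. By Lemma \ref{rank},
Bessel's inequality for the functions $\omega_\alpha$, and
\eqref{j1},
$$
mD\lesssim\|E\|_F^2\lesssim D^{2s-2}\sum_{i=1}^D\mathsf E
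\sum_{\beta,k}\ell_{\beta,k}(\varphi_{\omega,i}-f_{\omega,i}^*)^2
\lesssim D^{2s-1}\cdot ND^{2-s}G .
$$
Hence $G\gtrsim D^{-s-1}$, and \eqref{sat} is proved.

Taking $m=1$ and $D\asymp n$, we get $\rho_n\gtrsim n^{-\sigma}$ for
every $q$. This completes the proof of assertion 1 of Theorem
\ref{t1}.

To prove Theorem \ref{t2}, rewrite the first inequality in
\eqref{sat} as $1-N_V(h)\ge c_1D^{-\sigma}$. Let $D$ be the integer
part of $\min\{n,(c_1/(2\varepsilon))^{1/\sigma}\}$. If $D=0$, then
$\varepsilon\gtrsim1$ and Theorem \ref{ta} suffices. Otherwise
$D\asymp(\varepsilon+n^{-\sigma})^{-1/\sigma}$, and we take
$m=\lceil16C_0n/D\rceil$. Then
$1-(1+\varepsilon)N_V(h)\ge c_1D^{-\sigma}/2$, so
$\Delta_\varepsilon(V)\gtrsim n^{-r}D^{r-\sigma}$, as required.

{\bf Step 4.} Let $2<p<q$ and $m\ge D^s$, so that $b\gtrsim1$.
Convolve the indicator of
$[\frac58,m+\frac38]\setminus[\alpha-\frac58,\alpha+\frac58]$ with a
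fixed smooth probability density supported in
$[-\frac18,\frac18]$, and denote the result by $g_\alpha$. On
$[0,1]$ put
$$
g_{\alpha,i}(x)=g_\alpha\Bigl(4mx-\frac i{4D}\Bigr),\qquad
\tilde h_{\alpha,i}(x)=h_{\alpha,i}(x)+g_{\alpha,i}(x)-
g_{\alpha,i}\Bigl(x-\frac12\Bigr).
$$
The three summands have non-overlapping supports, and $g_\alpha'$ is
supported on a set of measure at most $1$. Therefore
$$
\int\tilde h_{\alpha,i}^*=0,\qquad1\le\|\tilde h_{\alpha,i}\|_s\le2,
\qquad\|\tilde h_{\alpha,i}^{(r)}\|_{q'}\lesssim m^\delta .
$$
By homogeneity and \eqref{red}, there are $\psi_{\alpha,i}\in V$
with
$$
\int\Phi(\tilde h_{\alpha,i}^*,\psi_{\alpha,i}-\tilde h_{\alpha,i}^*)
\lesssim G:=m^\delta\Delta_0(V).
$$
On $Y_{\beta,k}$ we have $\tilde h_{\alpha,i}=h_{\alpha,i}$ if
$\beta=\alpha$, and $\tilde h_{\alpha,i}=1$ otherwise. Hence
$\ell_{\beta,k}(\tilde h_{\alpha,i}^*)=\ell_{\beta,k}(h_{\alpha,i}^*)$,
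and \eqref{j1} applies with $a\asymp1$.

If some diagonal entry of $E$ exceeds $1/2$ in modulus, the second
term in \eqref{j1} gives $G\gtrsim b^s/N\asymp D^{-s-1}$. Otherwise,
by Lemma \ref{rank}, some row of $E$ has squared norm at least
$mD/(16n)$, and the first term in \eqref{j1} gives
$G\gtrsim b^{2s-2}/n$. Thus
$$
\rho_n\gtrsim m^{-\delta}\min\{D^{-s-1},\ m^{2/p}D^{2-2s}n^{-1}\},
\qquad mD\ge16C_0n,\quad m\ge D^s.
$$
For $D=1$, $m\asymp n$, this is of order $n^{-(\delta+1-2/p)}$. For
$D=1$, $m\asymp n^{p/2}$, it is of order $n^{-p\delta/2}$. For
$D\asymp n^{1/(s+1)}$, $m=\lceil D^s\rceil$, it is of order
$n^{-1-\delta s/(s+1)}$. Together with the bounds $n^{-r}$ and
$n^{-\sigma}$, this completes the proof of Theorem \ref{t1}.

{\bf Step 5.} Let $p<2$, $q\ge p$, $\delta=\sigma$. Write
$\Delta_0(V)=\Lambda n^{-\sigma}$. We may assume that $n$ is large
and $\Lambda\le\log n$. Now let $N=C_2n$ with a large integer
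constant $C_2$, and use all the functionals $\ell_k$, $1\le k\le N$.
Below $|k-i|$ denotes the distance modulo $N$.

Let $m$ run over the powers of two in $[1,\sqrt N]$, and let
$H\asymp\log n$ be their number. Put $D_m=N/m$ and
$b_m=c_0m^{1+1/s}/N$. For $1\le i\le N$ let $f_{m,i}\in\cH$ be the
periodization of $m^{1/s}\zeta(m(x-i/N))$. Since
$A(f_{m,i})\lesssim m^\sigma$, there are $\psi_{m,i}\in V$ with
$$
\cE_{f_{m,i}}(\psi_{m,i}-f_{m,i}^*)\lesssim\Lambda D_m^{-\sigma}.
$$
Consider the $N\times N$ matrices
$$
T_m=\bigl(b_m^{1-s}\ell_k(f_{m,i}^*)\bigr),\qquad
E_m=\bigl(b_m^{1-s}\ell_k(\psi_{m,i}-f_{m,i}^*)\bigr).
$$
As $|(\zeta^*)^{(K)}(y)|\lesssim|y|^{s-1-K}$, the matrix $T_m$ has
entries $O((1+|k-i|)^{s-1-K})$. Its diagonal entries equal $1$.

Fix $i$. Put $a_{m,k}=1+|k-i|$ if $|k-i|\le D_m$, and $a_{m,k}=1$
otherwise. Then $|f_{m,i}|\lesssim b_ma_{m,k}$ on $Y_k$, and
\eqref{j2} gives
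$$
\sum_k\min\{a_{m,k}^{2-s}(E_m)_{ik}^2,\ a_{m,k}^s\}\lesssim
Nb_m^{-s}\Lambda D_m^{-\sigma}\asymp\Lambda D_m^{2-s}.
$$
The right-hand side tends to zero as $n\to\infty$, uniformly in $m$,
whereas $a_{m,k}\ge1$. So each minimum equals its first entry, and
$$
\sum_k(D_m/a_{m,k})^{s-2}(E_m)_{ik}^2\lesssim\Lambda .
$$
For every $k$ we have $\sum_m(a_{m,k}/D_m)^{s-2}\lesssim1$. By the
Cauchy--Schwarz inequality, each row of $E=H^{-1}\sum_mE_m$ has
squared norm $O(\Lambda/H)$.

Put $T=H^{-1}\sum_mT_m$. The rows of $T+E$ have the form
$(\ell_k(\psi))_k$ with $\psi\in V$, so the rank of $T+E$ is at most
$n$. Lemma \ref{rank} gives $\Lambda\gtrsim H\asymp\log n$. This
proves Theorem \ref{t3}.
\end{proof}

\begin{Rem}\label{rem}
Let $p<2$, $s\notin2\N$, and let $V$ consist of piecewise polynomials
of a fixed degree with at most $n$ given knots. Then
$\Delta_0(V)\ge cn^{-s-1}$, where $c>0$ also depends on the degree.
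Thus spline spaces are not optimal in order when $\delta>s+1$.
\end{Rem}

To see this, take $K$ larger than the degree, and take $m=1$, $D=n$
in Step 2. Shift $h_{1,1}$ and $\ell_{1,1}$ so that the convex hull
of $Y_{1,1}$ contains no knot. Then $\ell_{1,1}$ vanishes on $V$, and
\eqref{j2} with $a=b^{s-1}$ gives
$G_V(h_{1,1})\gtrsim b^s/N\asymp n^{-s-1}$.

\end{document}
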